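\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\A}{\mathbf A}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf S}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\dto}{\stackrel{\mathcal D}{\longrightarrow}}

\begin{document}
\sloppy
\title[Scaling limits of coupled CTRWs through step functions]
{Scaling limits of coupled continuous time random walks through step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a coupled continuous time random walk (CTRW) each jump may depend on the
waiting time before it or on the one after it, and the two conventions lead
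to different scaling limits. We give a short proof of the theorem of Barczyk
and Kern on ${\rm J}_1$-convergence of these walks to limits represented by
series, and we correct the range of summation in the series. Both walks arise
from an ordinary random walk through a linear map which contracts the supremum
norm, so it is enough to treat step functions. The same observation yields the
series and identifies them with the limits of Straka and Henry (2011).
\end{abstract}

\maketitle

\section{Introduction}

Let $(J_n,\X_n)_{n\in\N}$ be i.i.d.\ pairs consisting of a waiting time
$J_n\ge0$ and a jump $\X_n\in\R^d$, with arbitrary dependence inside each
pair. Put $T_n:=J_1+\dots+J_n$ and $N_t:=\max\{n\in\N_0:T_n\le t\}$. The
processes
\begin{align*}
 \sum_{k=1}^{N_t}\X_k\qquad\text{and}\qquad\sum_{k=1}^{N_t+1}\X_k
\end{align*}
are the backward-coupled and the forward-coupled CTRW. The first performs the
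jump $\X_k$ at time $T_k$, the second at time $T_{k-1}$. CTRWs go back to
Montroll and Weiss \cite{MW}. Limit theorems for coupled walks with
heavy-tailed waiting times were developed in \cite{BMS}, and the two limit
laws are compared in \cite{JKMS}. What makes the coupled case difficult is
that space and time may jump simultaneously in the limit, so that the usual
continuity theorems for compositions do not apply.

Several ways around this difficulty are known. Silvestrov and Teugels
\cite{ST} treat the forward-coupled walk for $d=1$ by compactness. Straka and
Henry \cite{SH} obtain both limits from the continuity of two mappings on path
space. Their proof is the simplest one we know of, and later work such as
\cite{MSt,SW} relies on it. It uses convergence of the inverse processes, the
three-part convergence criterion of Ethier and Kurtz, a left-continuous variant
of that criterion, and a separate case analysis for each mapping. Jara and
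Komorowski \cite{JK} consider walks driven by a Markov chain. When the
limiting jumps in time are a function of those in space, they pass to a
Skorokhod representation and match the long plateaus of the inverse processes.
Barczyk and Kern \cite{BK} explain the two limits by the two different times
at which a large jump is recorded, and represent them as series. Their proof
runs through residual order statistics and marked point processes. It removes
the small jumps by a maximal inequality for stopped sums, asymptotics of the
renewal function and multivariate regular variation.

We prove the main result of \cite{BK}, Theorem 5 there, from a single
convergence lemma which serves both walks. From \cite{BK} we take the idea of
moving each jump to the time at which it is recorded. For finitely many jumps,
convergence then follows by a piecewise linear change of time, a standard
device, cf.\ \cite[Sec.~7.2.3]{Res}. The reduction to uniform convergence by
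Skorokhod's representation is as in \cite{JK}. Our contribution is to move the
steps of an arbitrary uniform approximation of the path, instead of its actual
large jumps. Moving steps without changing their order cannot increase the
supremum norm. Hence the error is controlled by the triangle inequality, and
we need no estimate for the small jumps of the walk, no convergence of inverse
processes and no case analysis.

The series in \cite{BK} are written with the jumps of the limiting L\'evy
process in $[0,T]$ only. This has to be corrected, since the walk may use
later jumps before time $T$; see Remark \ref{horizon}. Apart from this
correction the theorem is proved as stated, and for every $T>0$. The Appendix,
which is not needed for the proof, recovers the limits of the point processes
and of the residual order statistics.

\section{Preliminaries}

We write $\Vert\cdot\Vert$ for the Euclidean norm and
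$\Vert x\Vert_R:=\sup_{0\le s\le R}\Vert x(s)\Vert$ for a path $x$. Spaces
$\DD$ of c\`adl\`ag paths carry the ${\rm J}_1$-topology. Let $\Lambda$ be the
set of increasing homeomorphisms of $[0,\infty)$. Then $x_n\to x$ in
$\DD([0,\infty),\R^d)$ if and only if there are $\lambda_n\in\Lambda$ with
$\lambda_n\to{\rm id}$ uniformly and $x_n\circ\lambda_n\to x$ locally uniformly
\cite[Theorem VI.1.14]{JS}. If $x$ is continuous at $T$, this implies
convergence in $\DD([0,T],\R^d)$ \cite[Theorem 16.2]{Bil}. On a compact
interval every c\`adl\`ag path is a uniform limit of step functions, i.e.\ of
finite sums $\sum_iv_i\one_{[s_i,\infty)}$ \cite[Sec.~12, Lemma 1]{Bil}.

Our assumptions are those of \cite{BK}. The pair $(J_1,\X_1)$ lies in the
generalized domain of attraction of $(D(1),\A(1))$, where $(D,\A)$ is a L\'evy
process, $D$ is an $\alpha$-stable subordinator with $0<\alpha<1$, and $\A(1)$
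is full and operator stable, with L\'evy measure $\eta$ and no Gaussian part.
Let $b_n\to\infty$ and $A_n\to0$ be the norming constants and operators. Fix
$\tau>0$ with $\eta\{\Vert x\Vert=\tau\}=0$ and put
\begin{align*}
 a_n&:=\mathbb E\big(A_n\X_1\one_{\Vert A_n\X_1\Vert\le\tau}\big),
 &\Y_{n,k}&:=A_n\X_k-a_n,\\
 D_n(s)&:=b_n^{-1}T_{\lfloor ns\rfloor},
 &\W_n(s)&:=\sum_{k=1}^{\lfloor ns\rfloor}\Y_{n,k}.
\end{align*}
As in \cite[(2.1)]{BK}, the assumption is used in the form
\begin{align}\label{assumption}
 (D_n,\W_n)\dto(D,\A)\qquad\text{in }\DD([0,\infty),\R^{1+d}).
\end{align}
By Skorokhod's invariance principle for ordinary random walks
\cite[Theorem 16.14]{Kal}, this is equivalent to convergence at $s=1$. The
rest of this section recalls classical facts about $D$ and $\A$.

Almost surely (a.s.) $D$ is strictly increasing, unbounded and equal to the
sum of its jumps. Its hitting-time process is $E(t):=\inf\{s>0:D(s)>t\}$. For
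every $T>0$,
\begin{align}\label{gap}
 \mathbb P\big(D(u-)<T<D(u)\text{ for some }u>0\big)=1.
\end{align}
Indeed, the intervals $(D(u-),D(u))$ cover $[0,\infty)$ up to a Lebesgue null
set. So \eqref{gap} holds for almost every $T$ by Fubini's theorem, and then
for every $T$ by selfsimilarity.

The centering makes the drift of $\A$ vanish, relative to truncation at
$\tau$. To see this, recall from \cite[Corollary 15.16]{Kal} that
$n\mathbb P(\Y_{n,1}\in\cdot)\to\eta$ vaguely on
$[-\infty,\infty]^d\setminus\{0\}$ and that the drift is the limit of
$n\mathbb E(\Y_{n,1}\one_{\Vert\Y_{n,1}\Vert\le\tau})$. As $a_n\to0$ and
$\eta\{\Vert x\Vert=\tau\}=0$, the indicator can be replaced by
$\one_{\Vert A_n\X_1\Vert\le\tau}$, which leaves
$na_n\mathbb P(\Vert A_n\X_1\Vert>\tau)\to0$. The L\'evy--It\^o decomposition
\cite[Theorem 19.2]{Sato} therefore reads as follows. The jumps
$(u,\Delta\A(u))$ form a Poisson process with intensity $du\,\eta(dx)$, and with
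$m_\varepsilon:=\int_{\varepsilon\le\Vert x\Vert\le\tau}x\,d\eta(x)$ we have a.s.
\begin{align}\label{ito}
 \A_\varepsilon(s):=\sum_{u\le s}\Delta\A(u)
 \one_{\Vert\Delta\A(u)\Vert\ge\varepsilon}-s\,m_\varepsilon
 \longrightarrow\A(s)\qquad(\varepsilon\downarrow0),
\end{align}
locally uniformly in $s$.

Finally we enumerate the jumps following \cite{LeP,Ros}. Write
\begin{align*}
 \eta(C)=\int_{\mathbb S^{d-1}}\int_0^\infty
 \one_C(rv)\,\widetilde\eta(dr,v)\,d\sigma(v)
\end{align*}
with a probability measure $\sigma$ on the unit sphere, and let
$\widetilde\eta^\leftarrow(y,v):=\sup\{r>0:\widetilde\eta([r,\infty),v)\ge y\}$,
where $\sup\emptyset=0$. For each $j\in\N_0$ take the arrival times
$(\Gamma_{j,k})_{k\in\N}$ of a unit rate Poisson process, i.i.d.\ uniform
variables $(\tau_{j,k})_{k\in\N}$ on $(0,1)$ and i.i.d.\ vectors
$(\V_{j,k})_{k\in\N}$ with law $\sigma$, all these sequences being independent.
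Given $T>0$, put
\begin{align}\label{lepage}
 u_{j,k}:=T(j+\tau_{j,k}),\qquad
 \xi_{j,k}:=\widetilde\eta^\leftarrow(T^{-1}\Gamma_{j,k},\V_{j,k})\V_{j,k}.
\end{align}
By the marking and mapping theorems, the points $(u_{j,k},\xi_{j,k})$ with
$\xi_{j,k}\ne0$ also form a Poisson process with intensity $du\,\eta(dx)$. On an
extension of the probability space we may thus take them to be the jumps of
$\A$ \cite[Theorem 6.10]{Kal}. This specifies their dependence on $D$. The
index $j$ labels the jumps in the block $(jT,(j+1)T)$.

\section{Convergence of time-changed paths}

A \emph{clock} is a nondecreasing unbounded function
$c:[0,\infty)\to[0,\infty)$ with $c(0)=0$. No one-sided continuity is required,
which is what allows us to treat both couplings at once. For $t\ge0$ the set
$I_c(t):=\{s\ge0:c(s)\le t\}$ is a bounded interval containing $0$. For
$x\in\DD([0,\infty),\R^d)$ let $x^c(t)$ be the final value of $x$ on this
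interval:
\begin{align}\label{def}
 x^c(t):=\begin{cases}
 x(e)&\text{if }I_c(t)=[0,e],\\
 x(e-)&\text{if }I_c(t)=[0,e).
 \end{cases}
\end{align}

\begin{lem}\label{rules}
For every clock $c$, the map $x\mapsto x^c$ is a linear map of
$\DD([0,\infty),\R^d)$ into itself, and
\begin{itemize}
 \item[(a)] $\Vert x^c\Vert_L\le\Vert x\Vert_R$ whenever $L<c(R)$;
 \item[(b)] $(v\one_{[s,\infty)})^c=v\one_{[c(s),\infty)}$ for $s\ge0$ and
 $v\in\R^d$;
 \item[(c)] $(x\circ\lambda)^{c\circ\lambda}=x^c$ for $\lambda\in\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Linearity is clear. Part (a) holds since $I_c(t)\subset[0,R)$ for $t<c(R)$. In
(b) both sides equal $v\one_{s\in I_c(t)}$ at time $t$. Part (c) holds since
$I_{c\circ\lambda}(t)=\lambda^{-1}(I_c(t))$. By (a) and (b), $x^c$ is a uniform
limit of step functions on every compact interval, and so it is c\`adl\`ag.
\end{proof}

\begin{lem}\label{key}
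Let $x_n,x$ be c\`adl\`ag paths with $x_n\to x$ locally uniformly, and let
$c_n,c$ be clocks with $c_n\to c$ pointwise. If $c$ is strictly increasing,
then $x_n^{c_n}\to x^c$ in $\DD([0,\infty),\R^d)$.
\end{lem}

\begin{proof}
Fix $L,\delta>0$. Choose $R$ with $c(R)>L$ and a step function
\begin{align*}
 z=\sum_{i=0}^mv_i\one_{[s_i,\infty)},\qquad 0=s_0<\dots<s_m=R,
\end{align*}
with $\Vert x-z\Vert_R\le\delta$. The numbers $c(s_i)$ increase strictly in $i$,
hence so do the $c_n(s_i)$ for large $n$. Let $\mu_n\in\Lambda$ send $c(s_i)$ to
$c_n(s_i)$ for every $i$, be linear in between and have slope one after
$c(R)$. Then $\mu_n\to{\rm id}$ uniformly, and $z^{c_n}\circ\mu_n=z^c$ by Lemma
\ref{rules}(b). Since $\mu_n(L)<c_n(R)$, Lemma \ref{rules}(a) gives
\begin{align*}
 \Vert x_n^{c_n}\circ\mu_n-x^c\Vert_L
 \le\Vert(x_n-z)^{c_n}\Vert_{\mu_n(L)}+\Vert(z-x)^c\Vert_L
 \le\Vert x_n-x\Vert_R+2\delta,
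\end{align*}
which is at most $3\delta$ for large $n$. Letting $L\to\infty$ and $\delta\to0$
sufficiently slowly with $n$ proves the claim.
\end{proof}

\section{Scaling limits of coupled CTRWs}

It remains to apply Lemma \ref{key} to the clocks $D_n$ and to their
left-continuous versions. We write $c^-(s):=c(s-)$, with $c^-(0):=0$.

\begin{thm}\label{main}
For every $T>0$ and every $\tau>0$ with $\eta\{\Vert x\Vert=\tau\}=0$ we have
\begin{align}
 \sum_{k=1}^{N_{tb_n}}(A_n\X_k-a_n)&\dto\lim_{\varepsilon\downarrow0}
 \Bigg(\sum_{D(u_{j,k})\le t}\xi_{j,k}\one_{\Vert\xi_{j,k}\Vert\ge\varepsilon}
 -E(t)\,m_\varepsilon\Bigg),\label{backward}\\
 \sum_{k=1}^{N_{tb_n}+1}(A_n\X_k-a_n)&\dto\lim_{\varepsilon\downarrow0}
 \Bigg(\sum_{D(u_{j,k}-)\le t}\xi_{j,k}\one_{\Vert\xi_{j,k}\Vert\ge\varepsilon}
 -E(t)\,m_\varepsilon\Bigg)\label{forward}
\end{align}
in $\DD([0,T],\R^d)$ and in $\DD([0,\infty),\R^d)$, with $u_{j,k}$ and
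$\xi_{j,k}$ as in \eqref{lepage}. The limits in $\varepsilon$ exist a.s., locally
uniformly in $t$, and equal $\A^D(t)$ and $\A^{D^-}(t)$, respectively.
\end{thm}

\begin{proof}
With $e=(N_{tb_n}+1)/n$ we have $I_{D_n}(t)=[0,e)$ and $I_{D_n^-}(t)=[0,e]$. So
the left-hand sides of \eqref{backward} and \eqref{forward} are $\W_n^{D_n}(t)$
and $\W_n^{D_n^-}(t)$. By \eqref{def} these processes are measurable functions
of $(D_n,\W_n)$, and $\A^D,\A^{D^-}$ are measurable functions of $(D,\A)$.

By Skorokhod's representation theorem \cite[Theorem 6.7]{Bil} we may assume
that \eqref{assumption} holds a.s. For almost every outcome there are then
$\lambda_n\in\Lambda$, tending uniformly to the identity, such that
\begin{align}\label{uniform}
 (D_n\circ\lambda_n,\W_n\circ\lambda_n)\longrightarrow(D,\A)
 \qquad\text{locally uniformly.}
\end{align}
Taking left limits gives $D_n^-\circ\lambda_n\to D^-$. Both $D$ and $D^-$ are
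strictly increasing, so Lemma \ref{rules}(c) and Lemma \ref{key} yield
\begin{align*}
 \W_n^{D_n}=(\W_n\circ\lambda_n)^{D_n\circ\lambda_n}\to\A^D,\qquad
 \W_n^{D_n^-}=(\W_n\circ\lambda_n)^{D_n^-\circ\lambda_n}\to\A^{D^-}
\end{align*}
in $\DD([0,\infty),\R^d)$. By \eqref{gap} both limits are a.s.\ constant near
$T$, and so the convergence holds in $\DD([0,T],\R^d)$ as well.

To obtain the series, let $c$ be $D$ or $D^-$. In either case $I_c(t)$ has
right endpoint $E(t)$, so the path $s\mapsto s\,m_\varepsilon$ is mapped to
$t\mapsto E(t)\,m_\varepsilon$. The sum in \eqref{ito} is locally finite, and
Lemma \ref{rules}(b) gives
\begin{align*}
 \A_\varepsilon^c(t)=\sum_{c(u_{j,k})\le t}\xi_{j,k}
 \one_{\Vert\xi_{j,k}\Vert\ge\varepsilon}-E(t)\,m_\varepsilon .
\end{align*}
By \eqref{ito} and Lemma \ref{rules}(a), a.s.\ $\A_\varepsilon^c\to\A^c$ locally
uniformly.
\end{proof}

\begin{rem}\label{horizon}
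In \cite[Theorem 5]{BK} the sums on the right of \eqref{backward} and
\eqref{forward} contain only the block $j=0$. They agree with ours as long as
$t<D(T)$, but beyond that time the other blocks are needed. For example, let
$d=1$ and $\eta(dx)=x^{-5/2}\,dx$ on $(0,\infty)$, so that
$m_\varepsilon\to\infty$. For $0<t\le T$ the event $\{D(T+1)\le t\}$ has positive
probability. On this event $E(t)\ge T+1$, and both brackets, if restricted to
$j=0$, equal
\begin{align*}
 \A_\varepsilon(T)-(E(t)-T)\,m_\varepsilon\longrightarrow-\infty .
\end{align*}

The single block describes the walks stopped after $\lfloor nT\rfloor$ jumps.
These converge to the series with $j=0$ only and with $E(t)\wedge T$ in place of
$E(t)$. To prove this, replace $\W_n,\A,\A_\varepsilon$ in the above proof by
$\W_n(\cdot\wedge T),\A(\cdot\wedge T),\A_\varepsilon(\cdot\wedge T)$. Relation
\eqref{uniform} remains true because $\A$ is a.s.\ continuous at $T$.
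\end{rem}

Step functions also identify the limits with those of \cite{SH}, which gives
\cite[Corollary 6]{BK}. Let $\A(E(t)-)^+$ denote the right-continuous version
of $t\mapsto\A(E(t)-)$.

\begin{cor}\label{identify}
The limits in \eqref{backward} and \eqref{forward} are $\A(E(t)-)^+$ and
$\A(E(t))$, respectively.
\end{cor}

\begin{proof}
We have $D(s-)\le t$ if and only if $s\le E(t)$, so $\A^{D^-}(t)=\A(E(t))$. As
$D$ is right-continuous and strictly increasing, $D(s)<t$ if and only if
$s<E(t)$. By Lemma \ref{rules}(b) this means that $x^D(t-)=x(E(t)-)$ for $t>0$
and every step function $x$. Lemma \ref{rules}(a) extends this identity to all
c\`adl\`ag $x$. Take $x=\A$ and recall that $\A^D$ is c\`adl\`ag.
\end{proof}

\begin{rem}
For the convergence to $\A(E(t)-)^+$ and $\A(E(t))$ in $\DD([0,\infty),\R^d)$ we
used only \eqref{assumption}, that $D_n$ and $D$ are clocks, and that $D$ is
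strictly increasing. Under these conditions the proof therefore covers
triangular arrays as in \cite{SH}, limits with a Gaussian part, and dependent
steps.
\end{rem}

\appendix

\section{Associated point processes and residual order statistics}

The two intermediate results of \cite{BK}, Lemma 4 and Theorem 2 there, can be
read off from \eqref{uniform}. Vectors are ordered by their norm after
normalization, as in the proof given in \cite{BK}. We write
$(u_k,\xi_k):=(u_{0,k},\xi_{0,k})$ and denote the unit mass at $p$ by $\delta_p$.

\begin{thm}
For every $T>0$,
\begin{align*}
 \sum_{k=1}^{\lfloor nT\rfloor}\delta_{(b_n^{-1}T_k,A_n\X_k)}
 &\dto\sum_{k\in\N}\delta_{(D(u_k),\xi_k)},\\
 \sum_{k=1}^{\lfloor nT\rfloor}\delta_{(b_n^{-1}T_{k-1},A_n\X_k)}
 &\dto\sum_{k\in\N}\delta_{(D(u_k-),\xi_k)}
\end{align*}
in the vague topology on $[0,\infty)\times([-\infty,\infty]^d\setminus\{0\})$.
Moreover, the vectors $A_n\X_1,\dots,A_n\X_{\lfloor nT\rfloor}$, arranged by
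decreasing norm and followed by zeros, converge in distribution in
$(\R^d)^{\N}$ to the nonzero $\xi_k$ arranged by decreasing norm.
\end{thm}

\begin{proof}
We work with the representation in \eqref{uniform}, in which
$(b_n^{-1}J_k,A_n\X_k-a_n)$ is the jump of $(D_n,\W_n)$ at $k/n$. Fix an outcome
for which $\A$ is continuous at $T$, and an $\varepsilon>0$ which is not the
norm of a jump of $\A$. Let $s_1,\dots,s_m$ be the times in $(0,T)$ at which
$\Vert\Delta\A\Vert>\varepsilon$. For some $R>T$ and $\varepsilon'<\varepsilon$,
all other jumps in $[0,R]$ have norm at most $\varepsilon'$. Now $a_n\to0$, and
$(\Delta\W_n)\circ\lambda_n\to\Delta\A$ uniformly on $[0,R]$. Hence for large
$n$ the indices $k\le nT$ with $\Vert A_n\X_k\Vert>\varepsilon$ are exactly the
numbers $k_i=n\lambda_n(s_i)$, and by \eqref{uniform}
\begin{align*}
 \big(b_n^{-1}T_{k_i-1},\,b_n^{-1}T_{k_i},\,A_n\X_{k_i}\big)\longrightarrow
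 \big(D(s_i-),\,D(s_i),\,\Delta\A(s_i)\big).
\end{align*}
Since $\varepsilon$ can be taken arbitrarily small, the point measures converge
vaguely. The ordered vectors converge too, provided that the nonzero $\xi_k$
are infinite in number and have distinct norms.

This holds a.s.\ if $\eta$ is infinite and charges no sphere around the
origin. Let $B$ be an exponent of $\A$, so that $t\eta(C)=\eta(t^{-B}C)$ for
$t>0$, and $t^B\to0$ as $t\downarrow0$ \cite[Chapter 7]{MS}. As $\eta\ne0$, the
scaling relation forces $\eta$ to be infinite. For $r>0$, the analytic function
$t\mapsto\Vert t^Bx\Vert^2$ is not identically $r^2$, so it takes this value
only finitely often in $[1,2]$. Therefore
\[
 \tfrac32\,\eta\{\Vert x\Vert=r\}
 =\int\!\!\int_1^2\one_{\Vert t^Bx\Vert=r}\,dt\,d\eta(x)=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A.~Barczyk and P.~Kern, Scaling limits of coupled continuous time
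random walks and residual order statistics through marked point processes,
arXiv:1208.5421 (2012).

\bibitem{BMS} P.~Becker-Kern, M.~M.~Meerschaert and H.-P.~Scheffler, Limit
theorems for coupled continuous time random walks, \emph{Ann. Probab.}
\textbf{32} (2004), 730--756. Correction: \textbf{40} (2012), 890--891.

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures},
2nd ed., Wiley, 1999.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev, \emph{Limit Theorems for Stochastic
Processes}, 2nd ed., Springer, 2003.

\bibitem{JK} M.~Jara and T.~Komorowski, Limit theorems for some
continuous-time random walks, \emph{Adv. Appl. Probab.} \textbf{43} (2011),
782--813. arXiv:0905.2163.

\bibitem{JKMS} A.~Jurlewicz, P.~Kern, M.~M.~Meerschaert and H.-P.~Scheffler,
Fractional governing equations for coupled random walks, \emph{Comput. Math.
Appl.} \textbf{64} (2012), 3021--3036.

\bibitem{Kal} O.~Kallenberg, \emph{Foundations of Modern Probability},
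2nd ed., Springer, 2002.

\bibitem{LeP} R.~LePage, Multidimensional infinitely divisible variables and
processes, Part II, in: \emph{Probability in Banach Spaces III}, Lecture Notes
in Math. \textbf{860}, Springer, 1981, 279--284.

\bibitem{MS} M.~M.~Meerschaert and H.-P.~Scheffler, \emph{Limit Distributions
for Sums of Independent Random Vectors}, Wiley, 2001.

\bibitem{MSt} M.~M.~Meerschaert and P.~Straka, Semi-Markov approach to
continuous time random walk limit processes, \emph{Ann. Probab.} \textbf{42}
(2014), 1699--1723.

\bibitem{MW} E.~W.~Montroll and G.~H.~Weiss, Random walks on lattices II,
\emph{J. Math. Phys.} \textbf{6} (1965), 167--181.

\bibitem{Res} S.~I.~Resnick, \emph{Heavy-Tail Phenomena}, Springer, 2007.

\bibitem{Ros} J.~Rosi\'nski, Series representations of L\'evy processes from
the perspective of point processes, in: \emph{L\'evy Processes: Theory and
Applications}, Birkh\"auser, 2001, 401--415.

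\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

\bibitem{ST} D.~S.~Silvestrov and J.~L.~Teugels, Limit theorems for mixed
max-sum processes with renewal stopping, \emph{Ann. Appl. Probab.} \textbf{14}
(2004), 1838--1868.

\bibitem{SW} A.~S{\o}jmark and F.~Wunderlich, Functional CLTs for subordinated
L\'evy models in physics, finance, and econometrics, arXiv:2312.15119.

\bibitem{SH} P.~Straka and B.~I.~Henry, Lagging and leading coupled continuous
time random walks, renewal times and their joint limits, \emph{Stochastic
Process. Appl.} \textbf{121} (2011), 324--336. arXiv:1005.2369.

\end{thebibliography}

\end{document}
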